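\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[Packing proper colorings of an expander]{A Short Proof of the Phase Transition for Packing Proper Colorings of an Expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu asked how many proper $q$-colorings of a regular graph with normalized second eigenvalue at most $\lambda$ can have pairwise relative distance at least $\delta$. As $\lambda \to 0$, he showed, the answer drops from exponential to bounded at an explicit threshold $\delta_q$.

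We give a short proof of this phase transition. The upper bound consists of one triangle inequality followed by Plotkin's averaging argument. At distance $\delta_q+\epsilon$ it needs only $\lambda \le \epsilon^3/(72q)$, whereas the original proof needs $\lambda$ to be doubly exponentially small in $1/\epsilon$. We also give short proofs of Zhu's other main theorems, and we settle a problem and a conjecture from the same paper.
\end{abstract}

\maketitle

\section{Introduction}

An error-correcting code is a set of words in $[q]^n$ that are pairwise far apart. Zhu \cite{Zhu} introduced \emph{graphical error-correcting codes}, in which the $n$ coordinates are the vertices of a graph and every word must be a proper coloring. He was motivated by work of Bafna, Hsieh, and Kothari \cite{BHK}, who showed that the $3$-colorings of a one-sided expander form clusters and used this to find large independent sets.

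The central result of \cite{Zhu} is that, on very good expanders, the largest possible size of such a code falls from exponential to constant as the relative distance passes a threshold. In this paper, we give a simpler proof of that result. We prove all four main theorems of \cite{Zhu} along the way, and we use none of its lemmas.

\subsection{Setup}
We follow the notation of \cite{Zhu}. Throughout, $q \ge 3$ is fixed, and a \emph{coloring} always means a proper $q$-coloring. For colorings $X, Y$ of an $n$-vertex graph, let $d_H(X,Y)$ count the vertices where they differ, and let
\[
    d_c(X,Y) = \min_{\sigma \in S_q} d_H(X, \sigma(Y)).
\]
A set of colorings is \emph{$\delta$-distinct} if any two of its members satisfy $d_H \ge \delta n$. It is \emph{strongly $\delta$-distinct} if any two satisfy $d_c \ge \delta n$.

For a $d$-regular graph, let $A$ be the adjacency matrix divided by $d$, with eigenvalues $1 = \lambda_1 \ge \lambda_2 \ge \cdots \ge \lambda_n$. An edgeless graph is assigned $\lambda_2 = 1$. For $\delta \in [0,1]$ and $\lambda \in (0,1]$, let $f_{\delta,\lambda,d}(n)$ be the largest size of a $\delta$-distinct set of colorings of a $d$-regular graph with at most $n$ vertices and $\lambda_2 \le \lambda$, or $0$ if there is none. Define $g_{\delta,\lambda,d}(n)$ in the same way using strongly $\delta$-distinct sets. For $h \in \{f,g\}$, the point $(\delta,\lambda)$ lies in
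\begin{itemize}
    \item the \emph{exponential regime} for $h$ if $\sup_d \limsup_{n \to \infty} \frac1n \log h_{\delta,\lambda,d}(n) > 0$;
    \item the \emph{constant regime} for $h$ if $\sup_d \limsup_{n \to \infty} h_{\delta,\lambda,d}(n) < \infty$;
    \item the \emph{unique regime} if $\sup_d \limsup_{n \to \infty} g_{\delta,\lambda,d}(n) = 1$.
\end{itemize}
Since $g \le f$, it is enough to bound $g$ from below and $f$ from above. Both functions are nonincreasing in $\delta$ and nondecreasing in $\lambda$. Finally, set
\[
    a = \lfloor q/2 \rfloor, \qquad b = \lceil q/2 \rceil, \qquad
    \delta_q = 1 - \frac12\left(\frac1a + \frac1b\right).
\]

\subsection{Main Results}
The four theorems below are the main theorems of \cite{Zhu}, stated with the constants that our proofs give. The first was proved there with $1 - 10^{-4}$ in place of $3/4$.

\begin{theorem}\label{thm:exp}
If $\delta < 1 - 1/q$, then $(\delta, 3/4)$ lies in the exponential regime for $f$ and $g$.
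\end{theorem}

The phase transition at $\delta_q$ consists of the next theorem and the first part of the one after it.

\begin{theorem}\label{thm:bip}
If $0 < \lambda \le 1$ and $0 < \epsilon < \lambda^4/(25q^2)$, then $(\delta_q + \epsilon, \lambda)$ lies in the exponential regime for $f$ and $g$.
\end{theorem}

\begin{theorem}\label{thm:const}
For each of $f$ and $g$:
\begin{enumerate}
    \item If $0 < \epsilon \le 1 - \delta_q$, then $\left(\delta_q + \epsilon, \frac{\epsilon^3}{72q}\right)$ lies in the constant regime.
    \item The point $\left(1 - \frac1q, \lambda\right)$ lies in the constant regime if and only if $\lambda < \frac{1}{(q-1)^2}$.
\end{enumerate}
\end{theorem}

The last theorem says when a coloring is essentially unique.

\begin{theorem}\label{thm:unique}
The unique regime has the following properties.
\begin{enumerate}
    \item It contains $\left(1 - \frac{1}{q-1} + \epsilon, \frac{\epsilon}{2}\right)$ for $0 < \epsilon \le \frac1{q-1}$, but no point with $\delta = 1 - \frac{1}{q-1}$.
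    \item It contains $\left(1 - \frac1q, \lambda\right)$ whenever $\lambda < \frac{1}{(q-1)^2}$.
\end{enumerate}
\end{theorem}

The main difficulty lies in Theorem~\ref{thm:const}~(1), and the only earlier proof we know is the one in \cite[Section~4.1]{Zhu}. Given $K$ colorings, that proof cuts the vertex set into $q^K$ cells, discards the small cells, and inductively merges the rest into nearly independent sets. It then bounds the sizes of these sets, finds many colorings that distribute the colors among them in the same way, and solves an optimization problem over the sizes. The error is multiplied at each of up to $q^K$ merges, which makes $\lambda$ doubly exponentially small in $1/\epsilon$.

We need no such decomposition. We compare every coloring with a single reference coloring, which sorts them into $q^q$ types. By a triangle inequality, colorings of the same type almost never put the same color on opposite ends of an edge. The two ends of a typical edge therefore use disjoint sets of colors, and the value $\delta_q$ comes from that one edge.

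The test vectors in our triangle inequality are those of \cite[Section~4.1]{Zhu}. The inequality can be seen as an approximate form of Smith's theorem \cite{Smith} that a connected graph with $\lambda_2 \le 0$ is complete multipartite. The final averaging step is Plotkin's \cite{Plotkin}. Two related papers study colorings of one-sided expanders algorithmically: Buhai, Hua, Steurer, and V\'ari-Kakas \cite{BHSV} bound the number of large negative eigenvalues, and Hsieh \cite{Hsieh} compares, as we do, the colors likely to appear at the two ends of an edge.

For Theorems~\ref{thm:exp} and~\ref{thm:bip} we keep Zhu's method of sampling random colorings. One application of Cauchy--Schwarz removes the case analysis over color permutations, and a graph with an explicit spectrum replaces the gadget construction and its Cheeger estimate. Our proofs of Theorem~\ref{thm:const}~(2) and Theorem~\ref{thm:unique} are condensed versions of Zhu's, and the latter goes back to \cite{BHK} when $q=3$.

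\subsection{Outline}
Section~\ref{sec:prelim} lists the standard facts we use. Sections~\ref{sec:exp}, \ref{sec:const}, and~\ref{sec:unique} treat the exponential, constant, and unique regimes. The central argument is in Section~\ref{sec:main} and can be read right after Lemma~\ref{lem:psd}. Section~\ref{sec:future} closes with a question.

\section{Preliminaries}\label{sec:prelim}

Let $G = (V,E)$ be an $n$-vertex regular graph of positive degree, and write $w(S) = |S|/n$ for $S \subset V$. In Sections~\ref{sec:const}--\ref{sec:future}, $(u,v)$ denotes a uniformly random oriented edge. Each of $u$ and $v$ is then uniform on $V$, and
\[
    \Pr[u \in S,\ v \in T] = \ip{\one_S}{A\one_T}/n.
\]
By Cauchy--Schwarz, two independent samples from a distribution on $m$ values coincide with probability at least $1/m$. We use expansion only through the following form of the Courant--Fischer theorem.

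\begin{lemma}\label{lem:psd}
If $\lambda_2 \le \lambda$, then the quadratic form $Q(x) = \lambda\|x\|^2 - \ip{x}{Ax}$ is positive semidefinite on the subspace $\one^\perp \subset \R^V$.
\end{lemma}

The constructions use two further facts. The first is the bounded difference inequality.

\begin{lemma}[\cite{McDiarmid}]\label{lem:mcd}
Let $\phi$ be a real function of $m$ independent random variables that changes by at most $D$ when any one variable is changed. Then $\Pr[\phi \le \E\phi - t] \le \exp(-2t^2/(mD^2))$ for $t \ge 0$.
\end{lemma}

The second is the existence of expanders, which follows from Friedman's theorem on random regular graphs.

\begin{lemma}[\cite{Friedman,Bordenave}]\label{lem:expander}
For each $d \ge 3$ and all sufficiently large even $m$, some $d$-regular graph $F$ on $m$ vertices has $|\lambda_i| \le 2/\sqrt d$ for all $i \ge 2$.
\end{lemma}

The eigenvalues of a tensor product of graphs are the products of the eigenvalues of its factors. So $F \otimes K_2$ is a $d$-regular bipartite graph with parts $V_1, V_2$ of size $m$ and $\lambda_2 \le 2/\sqrt d$. We call it a \emph{bipartite expander of degree $d$}. We are free to make $m$ divisible by any given integer.

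\section{The exponential regime}\label{sec:exp}

For a random coloring $X$ and a vertex $v$, let $p_v \in \R^q$ be the distribution of $X(v)$. The next lemma reduces both constructions to computing these distributions.

\begin{lemma}\label{lem:sample}
Fix $d \ge 1$, $\lambda$, and $\beta$. Suppose that for infinitely many $n$, some $d$-regular $n$-vertex graph with $\lambda_2 \le \lambda$ has a random coloring $X$ such that
\begin{enumerate}
    \item $X$ is a function of at most $n$ independent variables, and changing one variable recolors at most $2d$ vertices;
    \item $\frac1n \sum_v \|p_v\|^2 \le \beta$.
\end{enumerate}
Then $(\delta, \lambda)$ lies in the exponential regime for $g$ whenever $\delta < 1 - \beta$.
\end{lemma}

\begin{proof}
We may assume $\delta > 0$. Put $\eta = 1 - \beta - \delta$, and let $Y$ be an independent copy of $X$. For every $\sigma \in S_q$ and every vertex $v$, Cauchy--Schwarz gives
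\[
    \Pr[X(v) = \sigma(Y(v))] = \sum_c p_v(\sigma(c))\,p_v(c) \le \|p_v\|^2.
\]
Hence $\E\, d_H(X,\sigma(Y)) \ge (\delta + \eta)n$. By Lemma~\ref{lem:mcd} and a union bound over $\sigma$,
\[
    \Pr[d_c(X,Y) < \delta n] \le \pi := q!\, e^{-\eta^2 n/(4d^2)}.
\]
A union bound over pairs now shows that $\lfloor \pi^{-1/2} \rfloor$ independent copies of $X$ are strongly $\delta$-distinct with positive probability.
\end{proof}

All our graphs in this section are bipartite, and we color $V_1$ first. We then \emph{complete from a list} $P \subset [q]$: each vertex of $V_2$ independently orders $P$ uniformly at random and takes the first color that none of its neighbors has. As long as such a color always exists, the result is proper.

\subsection{Construction for Theorem~\ref{thm:exp}}
Let $d = 256$, and take $F$ from Lemma~\ref{lem:expander}, so that $\lambda_2(F) \le 1/8$. Let $V_1$ consist of $d/2$ copies of each vertex of $F$, and let $V_2 = E(F)$. Form $G$ by joining each $e \in V_2$ to all copies of its two endpoints. Then $G$ is $d$-regular.

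\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $B$ be the $V_1 \times V_2$ block of the normalized adjacency matrix of $G$. Counting common neighbors gives
\[
    BB^{\mathsf T} = \frac{I + A_F}{2} \otimes \frac{J}{d/2},
\]
where $A_F$ is the normalized adjacency matrix of $F$ and $J$ is the all-ones matrix of order $d/2$. The eigenvalues of $G$ are plus and minus the singular values of $B$, so
\[
    \lambda_2(G) = \sqrt{(1 + \lambda_2(F))/2} \le 3/4.
\]
Give each vertex of $F$ an independent uniform color, assign that color to all its copies, and complete from the list $[q]$. This is possible because a vertex of $V_2$ sees at most two colors. One variable affects at most $d/2 + d$ vertices, and every $p_v$ is uniform by symmetry among the colors. Apply Lemma~\ref{lem:sample} with $\beta = 1/q$.
\end{proof}

\begin{remark}\label{rmk:conj}
Let $q \ge 5$, and take bipartite expanders of degree $d = q-1$. Color $V_1$ independently and uniformly, and complete from $[q]$. Every $p_v$ is again uniform, so $(\delta, 2/\sqrt{q-1})$ lies in the exponential regime for all $\delta < 1 - 1/q$. These graphs have $\lambda_2 = \Theta(1/\sqrt d)$ by the Alon--Boppana bound \cite{Nilli}. This proves the conjecture in \cite[Section~6]{Zhu}, which asks for such a family with $d = \Theta(q)$.
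\end{remark}

\subsection{Construction for Theorem~\ref{thm:bip}}
As in \cite{Zhu}, we divide the colors between the two parts and let $V_1$ borrow a color with a small probability $\tau$. The gain on $V_1$ is linear in $\tau$, while the loss on $V_2$ is quadratic.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Take bipartite expanders of degree $d = \lceil 4/\lambda^2 \rceil \le 5/\lambda^2$, and let $\tau = 1/(2ad^2)$. Independently, give each vertex of $V_1$ the color $q$ with probability $\tau$, and otherwise a uniform color from $\{1, \dots, a\}$. Complete from the list $\{a+1, \dots, q\}$, which has $b \ge 2$ colors. One variable affects at most $d+1$ vertices.

At a vertex of $V_2$, only the color $q$ can be blocked, and this happens with probability $\rho \le d\tau$. Therefore
\[
    \|p_v\|^2 =
    \begin{cases}
        \dfrac{(1-\tau)^2}{a} + \tau^2 \le \dfrac1a - \dfrac{2\tau}{a} + 2\tau^2 & \text{if } v \in V_1,\\[2ex]
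        \dfrac1b + \dfrac{\rho^2}{b(b-1)} \le \dfrac1b + d^2\tau^2 & \text{if } v \in V_2.
    \end{cases}
\]
The average over all vertices is at most
\[
    1 - \delta_q - \frac{\tau}{a} + d^2\tau^2
    = 1 - \delta_q - \frac{1}{4a^2d^2}
    \le 1 - \delta_q - \frac{\lambda^4}{25q^2},
\]
and Lemma~\ref{lem:sample} applies.
\end{proof}

\section{The constant regime}\label{sec:const}

The upper bounds in this section hold for every graph with the stated expansion, regardless of its degree or order.

\subsection{Proof of Theorem~\ref{thm:const}~(1)}\label{sec:main}
We prove the following explicit bound.

\begin{theorem}\label{thm:main}
Let $0 < \epsilon \le 1 - \delta_q$, and let $G$ be a regular graph with $\lambda_2 \le \lambda := \epsilon^3/(72q)$. Then every $(\delta_q + \epsilon)$-distinct set of colorings of $G$ has fewer than $2q^q/\epsilon$ members.
\end{theorem}

In a complete multipartite graph, two independent sets that meet a third have no edges between them. We need an approximate version of this fact.

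\begin{lemma}\label{lem:triangle}
Let $G$ be a regular graph with $\lambda_2 \le \lambda$, where $0 < \lambda < 1$. If $R, S, T$ are independent sets with $|S \cap R| \ge |S|/q$ and $|T \cap R| \ge |T|/q$, then
\[
    \Pr[u \in S,\ v \in T] \le 3q\lambda\,\bigl(w(S) + w(T)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $S$ and $T$ are nonempty. Write $S' = S \cap R$ and $T' = T \cap R$, and for a nonempty set $U$ let $x_U = \one_U/|U|$. The three vectors
\[
    y_1 = x_S - x_{S'}, \qquad y_2 = x_{S'} - x_{T'}, \qquad y_3 = x_{T'} - x_T
\]
lie in $\one^\perp$ and sum to $x_S - x_T$. They are supported on the independent sets $S$, $R$, and $T$, respectively, so $Q(y_i) = \lambda\|y_i\|^2$. Also,
\[
    \|y_1\|^2 = \frac1{|S'|} - \frac1{|S|}, \qquad
    \|y_2\|^2 \le \frac1{|S'|} + \frac1{|T'|}, \qquad
    \|y_3\|^2 = \frac1{|T'|} - \frac1{|T|}.
\]
By Lemma~\ref{lem:psd}, $\sqrt{Q}$ is a seminorm on $\one^\perp$. The triangle inequality and Cauchy--Schwarz give
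\[
    Q(x_S - x_T) \le 3\sum_{i=1}^3 Q(y_i)
    \le 6\lambda\left(\frac1{|S'|} + \frac1{|T'|}\right)
    \le 6q\lambda\left(\frac1{|S|} + \frac1{|T|}\right).
\]
Since $S$ and $T$ are independent, the left side equals $\lambda\|x_S - x_T\|^2 + 2\ip{x_S}{Ax_T}$. Drop the first term and multiply by $|S||T|/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be a nonempty $(\delta_q+\epsilon)$-distinct set, and fix $Z \in C$. For each $X \in C$ and each color $c$, choose a color $t_X(c)$ such that $Z^{-1}(t_X(c))$ contains at least a $1/q$ fraction of $X^{-1}(c)$. Call the map $t_X \colon [q] \to [q]$ the \emph{type} of $X$. If $X$ and $Y$ have the same type, then Lemma~\ref{lem:triangle} applies with $S = X^{-1}(c)$, $T = Y^{-1}(c)$, and $R = Z^{-1}(t_X(c))$. Summing over $c$ gives
\begin{equation}\label{eq:clash}
    \Pr[X(u) = Y(v)] \le 6q\lambda.
\end{equation}

There are at most $q^q$ types. So it suffices to rule out $L = \lceil 2/\epsilon \rceil$ colorings $X_1, \dots, X_L \in C$ of the same type. Given such colorings, let $P(z) = \{X_1(z), \dots, X_L(z)\}$ for each vertex $z$. By \eqref{eq:clash} and a union bound, using $L - 1 < 2/\epsilon$ and $L \le 3/\epsilon$,
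\[
    \Pr[P(u) \cap P(v) \ne \emptyset] \le 6q\lambda L(L-1) < \epsilon/2.
\]
Whenever $P(u)$ and $P(v)$ are disjoint, their sizes are positive integers with sum at most $q$, so
\[
    \frac12\left(\frac1{|P(u)|} + \frac1{|P(v)|}\right) \ge \frac12\left(\frac1a + \frac1b\right) = 1 - \delta_q.
\]
Now choose $i, j \in [L]$ uniformly, independently of each other and of $(u,v)$. Since $u$ and $v$ have the same distribution,
\[
    \Pr[X_i(v) = X_j(v)] \ge \E\,\frac{1}{|P(v)|} > (1 - \delta_q)\left(1 - \frac\epsilon2\right) \ge 1 - \delta_q - \frac\epsilon2.
\]
But distinct members of $C$ agree on at most a $1 - \delta_q - \epsilon$ fraction of the vertices. The same probability is therefore at most $1/L + 1 - \delta_q - \epsilon \le 1 - \delta_q - \epsilon/2$, a contradiction.
\end{proof}

\begin{remark}\label{rmk:sharp}
It is asked in \cite[Section~4.1]{Zhu} whether the bound on $f$ can be made independent of $\epsilon$. It cannot, and the order $1/\epsilon$ is correct for every $\lambda > 0$ covered by Theorem~\ref{thm:main}.

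Let $M$ be a positive multiple of $ab$, and take a bipartite expander with $\lambda_2 \le \lambda$ and parts of suitably divisible size. Label $V_1$ by the words in $\{1, \dots, a\}^M$ that contain each letter equally often, using all these words equally often. Label $V_2$ likewise over the alphabet $\{a+1, \dots, q\}$. Reading the $i$th letter of each label gives a coloring $X_i$. For $i \ne j$, the colorings $X_i$ and $X_j$ differ on a $(1 - \frac1a)\frac{M}{M-1}$ fraction of $V_1$ and on a $(1 - \frac1b)\frac{M}{M-1}$ fraction of $V_2$. These $M$ colorings are thus $\bigl(\delta_q + \frac{\delta_q}{M-1}\bigr)$-distinct.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:const}~(2)}
This part and Theorem~\ref{thm:unique} rest on the same inequality. Define
\[
    \kappa = \kappa(\delta,\lambda) = (1-\lambda)\delta - \frac{q-2}{q-1},
\]
and note that
\begin{equation}\label{eq:kappa}
    \kappa\left(1 - \frac1q, \lambda\right) = \frac{q-1}{q}\left(\frac1{(q-1)^2} - \lambda\right).
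\end{equation}

\begin{lemma}\label{lem:agree}
Let $G$ be a regular graph with $\lambda_2 \le \lambda$, where $0 < \lambda < 1$. If $w(S) \le 1 - \delta$, then
\[
    \Pr[u, v \in S] \le w(S)\left(\frac1{q-1} - \kappa\right).
\]
\end{lemma}

\begin{proof}
Write $s = w(S)$. The inequality $Q(\one_S - s\one) \ge 0$ reads $\Pr[u,v \in S] - s^2 \le \lambda s(1-s)$. Hence $\Pr[u,v \in S] \le s\bigl(1 - (1-\lambda)(1-s)\bigr) \le s\bigl(1 - (1-\lambda)\delta\bigr)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}~(2)]
Let $\delta = 1 - 1/q$ and $\lambda < 1/(q-1)^2$, so that $\kappa > 0$ by \eqref{eq:kappa}. Draw $X$ and $Y$ independently and uniformly from a $\delta$-distinct set of size $M$, and let $S$ be the set where they agree. An oriented edge can be colored in $q(q-1)$ ways, so it lies inside $S$ with probability at least $\frac1{q(q-1)}$. Unless $X = Y$, we have $w(S) \le 1/q$. By Lemma~\ref{lem:agree},
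\[
    \frac1{q(q-1)} \le \frac1M + \frac1q\left(\frac1{q-1} - \kappa\right),
\]
and so $M \le q/\kappa$.

For the converse we use Zhu's example $K_q^{\otimes N}$ with $N \ge 2$. Its eigenvalues are $(-\frac1{q-1})^j$ for $0 \le j \le N$, and the eigenvalue $1$ is simple, so $\lambda_2 = 1/(q-1)^2$. The $N$ coordinate maps are colorings. Any two of them agree on exactly a $1/q$ fraction of the vertices, however the colors are permuted. Thus $g_{\delta,\lambda,d}(n) \ge N$ for $\lambda \ge 1/(q-1)^2$, $d = (q-1)^N$, and all $n \ge q^N$, and $N$ is arbitrary.
\end{proof}

The definition of $g$ does not require it, but the example can be made arbitrarily large at a fixed degree. Take its tensor product with the graphs of degree $4(q-1)^4$ from Lemma~\ref{lem:expander}, and color by the first factor. This changes neither $\lambda_2$ nor the relative distances.

\section{The unique regime}\label{sec:unique}

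We apply Lemma~\ref{lem:agree} once more, now averaging over permutations of the colors.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that a regular graph with $\lambda_2 \le \lambda < 1$ has colorings $X, Y$ with $d_c(X,Y) \ge \delta n$. For a uniform $\sigma \in S_q$, let $S$ be the set where $X$ and $\sigma(Y)$ agree, so that always $w(S) \le 1 - \delta$. Each vertex lies in $S$ with probability $1/q$. As both colorings are proper, each edge lies inside $S$ with probability $\frac1{q(q-1)}$. Averaging Lemma~\ref{lem:agree} over $\sigma$ gives
\[
    \frac1{q(q-1)} \le \frac1q\left(\frac1{q-1} - \kappa\right),
\]
that is, $\kappa \le 0$. Since bipartite expanders have at least one coloring, every point with $\kappa > 0$ lies in the unique regime. Part (2) now follows from \eqref{eq:kappa}. For $\delta = 1 - \frac1{q-1} + \epsilon$ we have $\kappa \ge \epsilon - \lambda$, which gives the first claim of part (1).

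For the second claim we again use Zhu's example. Given $\lambda > 0$, take bipartite expanders with $\lambda_2 \le \lambda$ and parts of size divisible by $q-1$. Let $X$ equal $q$ on $V_1$ and use the other colors equally often on $V_2$. Define $Y$ in the same way with the parts exchanged. For any $\sigma$ and on either part, one of $X$ and $\sigma(Y)$ is constant, while the other takes each value on at most a $\frac1{q-1}$ fraction of the part. Hence $d_c(X,Y) \ge (1 - \frac1{q-1})n$.
\end{proof}

\section{Conclusion and future directions}\label{sec:future}

We have recovered the four main theorems of \cite{Zhu} in full. That paper also contains two refinements that we have not reproved. One is a bound on $g$ above $\delta_q$ that does not depend on $\epsilon$. The other is a larger part of the unique regime for $\delta$ strictly between $1 - \frac1{q-1}$ and $1 - \frac1q$.

Theorems~\ref{thm:bip} and~\ref{thm:const} show that for fixed $q$ and small $\lambda$, the change from exponential to constant occurs when $\delta - \delta_q$ is between $\Omega(\lambda^4)$ and $O(\lambda^{1/3})$. We chose the union bound in Theorem~\ref{thm:main} for its simplicity, and it is not always the best choice. For even $q$, let $p_z$ be the distribution of $X_i(z)$ in that proof. Then
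\[
    \E\|p_v\|^2 + \E\ip{p_u}{p_v} = \tfrac12\,\E\|p_u + p_v\|^2 \ge \frac2q = 1 - \delta_q,
\]
while $\E\ip{p_u}{p_v} < 6q\lambda$ by \eqref{eq:clash}. So in this case $\lambda = \epsilon/(12q)$ already suffices.

\begin{question}
As $\lambda \to 0$, what is the order of the largest $\epsilon$ for which $(\delta_q + \epsilon, \lambda)$ lies in the exponential regime? Does it depend on the parity of $q$?
\end{question}

\end{document}
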